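\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Exponentially Long Persistence of Activity in Quenched\\ Random Boolean Networks with Asynchronous Updating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kauffman's random Boolean network with $n$ nodes, $r$ inputs per node and bias $p$. The graph and the Boolean functions are fixed for all time. Nodes are updated asynchronously: either each one is updated with probability $\alpha<1$ at each step, or each has its own Poisson clock. We prove that the phase transition predicted by Derrida and Pomeau holds for this process. If $r\cdot 2p(1-p)>1$, a positive fraction of the nodes stays active for a time exponential in $n$. For just as long, two slightly different initial states run with the same clocks stay at the Hamming distance given by the annealed approximation. If $r\cdot 2p(1-p)\le 1$, every initial state nearly freezes in bounded time. Exponential persistence was previously known only for approximations in which the functions are resampled as time passes. We allow $\alpha$ to be arbitrarily close to 1, but the deterministic case $\alpha=1$ remains open.
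\end{abstract}

\section{Introduction}

Kauffman (1969) proposed random Boolean networks as a simple model of gene regulation. Fix $r\ge 2$ and $p\in(0,1)$. Independently for each node $v\in V_n=\{1,\dots,n\}$, choose distinct inputs $y_1(v),\dots,y_r(v)$ uniformly from $V_n\setminus\{v\}$, and a rule $f_v:\{0,1\}^r\to\{0,1\}$ whose $2^r$ values are i.i.d.\ Bernoulli($p$). Let $\lambda$ be the law of a rule and $\mathbb P$ the law of the network. The network is {\it quenched}: these choices are never revised. For $\eta\in\{0,1\}^n$ put
$$
F(\eta)(v)=f_v\big(\eta(y_1(v)),\dots,\eta(y_r(v))\big).
$$

Each node has an independent clock. When the clock of $v$ rings, the state of $v$ becomes $F(\eta)(v)$, where $\eta$ is the configuration just before the ring. We fix $\alpha\in(0,1)$ and treat two kinds of clocks together. In discrete time, a clock rings with probability $\alpha$ at each of the times $1,2,\dots$, independently. In continuous time it is a Poisson process of rate $\alpha$, so that one random node is updated at a time. Kauffman's synchronous dynamics is the discrete time model with $\alpha=1$. The asynchronous model, which does not assume that all genes share a clock, has been studied by Harvey and Bossomaier (1997), Gershenson (2003), and Greil and Drossel (2005), among others.

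Write $\eta_t$ for the process and $P$ for its law on a given network. Let $d$ be the Hamming distance divided by $n$. A node is {\it active} if $F(\eta)(v)\ne\eta(v)$, and $a(\eta)=d(\eta,F(\eta))$ is the density of active nodes. The fixed points of $F$ are absorbing states, and their expected number is 1.

Derrida and Pomeau (1986) predicted when activity persists. Let $q=2p(1-p)$. If two configurations at distance $x$ are independent of the network, their images under $F$ are at distance about
\begin{equation}\label{phi}
\varphi(x)=q\big(1-(1-x)^r\big).
\end{equation}
Let $\rho$ be the largest fixed point of $\varphi$ in $[0,1]$. It is positive exactly when $qr>1$. The {\it annealed approximation} iterates \eqref{phi} as though the network were drawn again at each step. It suggests that the network freezes if $qr\le1$, while if $qr>1$ differences settle at density $\rho$ and changes continue for a very long time.

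On the quenched network this calculation is valid while the ancestry of a typical node is a tree, which is up to a small multiple of $\log n$; see Derrida and Weisbuch (1986). The rigorous theory begun by \L uczak and Cohen (1991) has the same horizon in the chaotic phase; see Lynch (2002), who also suggests studying the asynchronous model. To reach longer times, Chatterjee and Durrett (2009) kept the graph but replaced the rules by fresh coin flips, which gives a threshold contact process. They proved that it keeps density about $\rho$ for an exponentially long time if $q(r-1)>1$, and for a stretched exponential time if $qr>1$. Mountford and Valesin (2010) obtained the exponential bound for all $qr>1$, and Chatterjee (2013) treated other degree distributions. These proofs rely on monotonicity and duality, and the Boolean network has neither. For a quenched network with Poisson in-degrees, Marcus, Turner, Bunin and Derrida (2026) computed two moments of the number of fixed points. They found that fixed points can exist in the chaotic phase, although their simulations did not reach them.

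Our first result proves exponential persistence with the rules held fixed. ``With high probability'' refers to $\mathbb P$ as $n\to\infty$. All constants may depend on $p$, $r$ and the clocks.

\begin{theorem}\label{persist}
Suppose $qr>1$. There is an $a_0>0$ with the following property. For all $\delta,\ep>0$ there are $L<\infty$ and $c>0$ such that, with high probability, the network satisfies (a) and (b).

\mn
(a) If $\eta_0$ is uniformly distributed, then with $P$-probability at least $1-e^{-cn}$,
\begin{equation}\label{event}
\begin{aligned}
&a(\eta_t)\ge a_0 &&\text{for all } t\in[L,e^{cn}], \text{ and}\\
&|d(\eta_s,\eta_t)-\rho|\le\delta &&\text{for all } s,t\in[L,e^{cn}] \text{ with } |t-s|\ge L.
\end{aligned}
\end{equation}
(b) For every initial state, with $P$-probability at least $1-e^{-cn}$, either $a(\eta_t)<\ep$ for some $t\le L$, or \eqref{event} holds.
\end{theorem}

Thus the process avoids the fixed points for an exponentially long time, and it visits exponentially many states whose mutual distances are all close to $\rho$. The number $\rho$ is the density found by Chatterjee and Durrett. In (b) the initial state may depend on the network.

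The next result is Derrida and Pomeau's prediction about sensitivity to initial conditions. The two copies use the same clocks, so their separation is not due to independent noise.

\begin{theorem}\label{damage}
Suppose $qr>1$, and let $d_0\in(0,1]$ and $\delta>0$. Let $\eta_0$ be uniform, and obtain $\eta_0'$ by flipping each coordinate independently with probability $d_0$. Run $\eta_t$ and $\eta'_t$ with the same clocks. There are $L<\infty$ and $c>0$ such that, with high probability,
$$
P\big(|d(\eta_t,\eta'_t)-\rho|\le\delta \text{ for all } t\in[L,e^{cn}]\big)\ge 1-e^{-cn}.
$$
\end{theorem}

The condition $qr>1$ is sharp.

\begin{theorem}\label{ordered}
Suppose $qr\le1$ and let $\delta>0$. There are $L<\infty$ and $c>0$ such that, with high probability, there is a configuration $\eta^*$ for which
$$
P\big(d(\eta_t,\eta^*)\le\delta \text{ and } a(\eta_t)\le\delta\big)\ge1-e^{-cn}
$$
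for every initial state and every $t\ge L$.
\end{theorem}

To prove these results we restart the process after bounded intervals of time. The state at a restart depends on the whole network, so we need estimates that hold for all states at once. They come from an entropy inequality, which we now state.

Let $A$ be one of the color sets $A_1=\{0,1\}$ and $A_2=\{0,1\}^2$. The second describes two copies of the process, and rules act on it coordinatewise. For a finite word $w$ in the letters $1,\dots,r$, define the node $vw$ by $v\emptyset=v$ and $v(wi)=y_i(vw)$. A {\it tree} is an array $\tau=(f_w,z_w)_w$ of rules and colors indexed by all words. Trees form a compact space in the product topology. Write $\tau^w$ for the subtree rooted at $w$, and
$$
\sigma(\tau)=(f_\emptyset,\tau^1,\dots,\tau^r)
$$
for the tree with the color of its root erased. A coloring $z\in A^n$ of the network gives trees $\tau_v(z)=(f_{vw},z_{vw})_w$, with empirical law $\mu_z=n^{-1}\sum_v\delta_{\tau_v(z)}$. For a law $\mu$ on trees, let
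$$
J(\mu)=H\big(\mu\circ\sigma^{-1}\,\big|\,\lambda\otimes\mu^{\otimes r}\big),
$$
where $H$ is relative entropy. The annealed approximation amounts to assuming that $J=0$. Define $\sigma_R$ and $J_R$ in the same way, with the $r$ subtrees cut at depth $R$. Then $J_R\uparrow J$, and both are lower semicontinuous.

\begin{theorem}\label{entropy}
Fix $R$, and for each possible value $s$ of $\sigma_R$ let $\psi(\cdot\,|\,s)$ be a probability on $A$. There is a constant $C$ such that for large $n$,
\begin{equation}\label{sum}
\mathbb E\sum_{z\in A^n}e^{nJ_R(\mu_z)}\prod_{v\in V_n}\psi\big(z_v\,\big|\,\sigma_R(\tau_v(z))\big)\le n^C.
\end{equation}
\end{theorem}

This is a first moment bound of a familiar type. It is a directed analogue of the counting arguments in Bowen (2010), Bordenave and Caputo (2015), and Backhausz and Szegedy (2018). The idea of strengthening such a bound by applying it to a randomized coloring is due to Backhausz and Szegedy (2019).

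The new part of our proof is the use of \eqref{sum} to study dynamics. On a limiting tree, the probability that a node is on evolves by a closed nonlinear equation. Taking $\psi$ uniform shows that $J$ is finite for every limit of colorings, and this makes the equation continuous in the {\it weak} topology. So every orbit has a recurrent weak limit point. A recurrent point can be predicted from its own future. Using the prediction as $\psi$ shows that the annealed recursion is exact there, and this identifies the recurrent points. From this we deduce that an orbit that stays active converges to one particular equilibrium. Finally, an interpolation argument of the kind introduced by Gamarnik and Sudan (2017) shows that activity is bounded below near this equilibrium. Hence activity during one time interval forces activity during the next.

The proofs of Theorems \ref{persist} and \ref{damage} use the fact that a node can miss an update, and they say nothing about $\alpha=1$. The constants $L$ and $c$ come from compactness and are not explicit.

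\section{Proof of Theorem \ref{entropy} and its consequences}

\begin{proof}[Proof of Theorem \ref{entropy}]
We may take the $y_i(v)$ to be i.i.d.\ uniform on $V_n$, since our model is obtained from that one by conditioning on an event whose probability is bounded away from 0.

Fix $z$ and an array $s=(s_v)$ of values of $\sigma_R$. The pair $(z_v,s_v)$ determines a tree $\ell_v$ of depth $R$. Let $Q_s$ and $Q_\ell$ be the empirical laws of $(s_v)$ and $(\ell_v)$. Consider the event that $\sigma_R(\tau_v(z))=s_v$ for all $v$. On this event $\ell_v$ is the truncation of $\tau_v(z)$, so $J_R(\mu_z)=H(Q_s|\lambda\otimes Q_\ell^{\otimes r})$. The event requires each $f_v$ to be a prescribed rule, and each $y_i(v)$ to be a node with a prescribed value of $\ell$. Its probability is therefore at most
$$
\prod_v(\lambda\otimes Q_\ell^{\otimes r})(s_v)=\exp\big(-nH(Q_s|\lambda\otimes Q_\ell^{\otimes r})\big)\prod_vQ_s(s_v).
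$$
So the left side of \eqref{sum} is at most
$$
\sum_s\prod_vQ_s(s_v)\sum_z\prod_v\psi(z_v|s_v)=\sum_s\prod_vQ_s(s_v).
$$
The arrays with a given empirical law contribute at most 1 to the last sum, and there are polynomially many empirical laws.
\end{proof}

We next restrict attention to typical networks. Call $v$ {\it $R$-regular} if the nodes $vw$, $|w|\le R$, are distinct. Let $N_R(u)$ be the number of pairs $(v,w)$ with $|w|\le R$ and $vw=u$. There are constants $C_R$ such that, for each $R$, each rational $\ep>0$ and each rational-valued $\psi$, the following hold with high probability.
\begin{itemize}
\item[(G1)] All but $\ep n$ nodes are $R$-regular, and the empirical law of $(f_{vw})_{|w|\le R}$ is within $\ep$ of the product law.
\item[(G2)] $\sum_uN_R(u)^2\le C_Rn$.
\item[(G3)] The sum in \eqref{sum} is at most $e^{\ep n}$.
\end{itemize}
The first two are the usual laws of large numbers for counts of bounded connected subgraphs. The third follows from Markov's inequality. By a diagonal argument there are sets $\cG_n$ of networks, with $\mathbb P(\cG_n)\to1$, such that each of these countably many properties holds throughout $\cG_n$ for large $n$. From now on all networks belong to $\cG_n$.

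Suppose that $\xi_u$, $u\in V_n$, are independent, and that $Y_v\in[-1,1]$ is a function of $(\xi_{vw})_{|w|\le R}$. By (G2) and the bounded differences inequality of McDiarmid (1989),
\begin{equation}\label{mcd}
P\Big(\Big|\frac1n\sum_v(Y_v-EY_v)\Big|>\delta\Big)\le2\exp\big(-\delta^2n/2C_R\big).
\end{equation}

For $i=1,2$, let $\cL_i$ be the set of all weak limits of laws $\mu_z$, along sequences of networks with $n\to\infty$ and arbitrary colorings $z\in A_i^n$. We write $\cL$ for either set. It is compact, and the distance from $\mu_z$ to $\cL$ tends to 0 uniformly over networks and colorings.

A function on trees is {\it local} if it depends only on a bounded number of levels. A {\it recoloring} of a random tree $\tau$ gives each word $w$ the new color $\Gamma(\tau^w,\xi^w)$. Here $(\xi_w)$ is an i.i.d.\ family independent of $\tau$, $\xi^w$ is its restriction to the subtree at $w$, and $\Gamma$ is measurable with values in $A_1$ or $A_2$.

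\begin{lemma}\label{limits}
Let $\tau$ have law $\mu\in\cL$. Its rules are i.i.d.\ with law $\lambda$, and $\mu\circ\sigma^{-1}\ll\lambda\otimes\mu^{\otimes r}$. The law of each $\tau^w$ is absolutely continuous with respect to $\mu$. The law of any recoloring of $\tau$ belongs to $\cL$.
\end{lemma}

\begin{proof}
The first claim follows from (G1). With $\psi$ uniform, (G3) gives $J_R(\mu_z)\le\log|A|+o(1)$ for every $z$. Hence $J(\mu)<\infty$, which gives the second claim. In particular, if $B$ is $\mu$-null then so is $\{\tau:\tau^i\in B\}$, and the third claim follows by induction on $|w|$.

If $\Gamma$ is local, apply it at every node of the networks that approximate $\mu$, using i.i.d.\ variables attached to the nodes. By (G1) and \eqref{mcd}, the new empirical laws converge in probability to the law of the recolored tree. A general $\Gamma$ is a limit in probability of local ones. By the third claim this convergence holds at every $w$, and $\cL$ is closed.
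\end{proof}

To run the process on a tree, give each word its own clock. The color of the root at time $t$ is found by going back to its last ring, finding the colors of its children just before that time, and so on. Let $\pi_t(k)$ be the probability that one clock rings $k$ times by time $t$. The search reaches depth $R$ with probability at most $r^R\sum_{k\ge R}\pi_t(k)$, which tends to 0 as $R\to\infty$. Thus the color of the root is a function $g_t$ of the initial colors on a finite set $\Xi_t$ of words, none of which is an ancestor of another. Both $g_t$ and $\Xi_t$ depend only on the rules and clocks, and $P(w\in\Xi_t)=\pi_t(|w|)$.

Let $S_t$ be the semigroup of this process, acting on functions and on laws. The map $(t,\mu)\mapsto S_t\mu$ is continuous, and $S_t\cL\subset\cL$ by Lemma \ref{limits}. The next lemma says that $S_t$ describes the finite network for bounded times.

\begin{lemma}\label{conc}
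Let $\phi$ be a continuous function on trees and let $T,\delta>0$. There is a $c>0$ such that for large $n$, all $z\in A^n$ and all $\omega\in[-1,1]^n$, the process $Z_t$ started from $z$ satisfies
$$
P\Big(\sup_{t\le T}\Big|\frac1n\sum_v\omega_v\big[\phi(\tau_v(Z_t))-S_t\phi(\tau_v(z))\big]\Big|>\delta\Big)\le e^{-cn}.
$$
\end{lemma}

\begin{proof}
We may assume that $\phi$ is local and $|\phi|\le1$. Fix $t$. Let $I_v$ be the indicator that one of the searches needed to compute $\phi(\tau_v(Z_t))$ reaches depth $R$ below $v$. Then $I_v$ and $(1-I_v)\phi(\tau_v(Z_t))$ are functions of the clocks at $vw$, $|w|\le R$. If $v$ is $R$-regular they have the same law as on the tree, so $EI_v$ is small for large $R$. Applying \eqref{mcd} to both families proves the bound for a fixed $t$. In continuous time, use this on a fine grid. Then apply \eqref{mcd} to the indicators that a clock within the range of $\phi$ from $v$ rings between two given consecutive grid points.
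\end{proof}

Our main objects are the one-node marginals of the process on the tree. Fix $\mu\in\cL$. A {\it profile} is a measurable map $\theta$ from trees to probabilities on $A_1$ (a {\it single} profile) or on $A_2$ (a {\it pair} profile). We identify a single profile $m$ with the probability it gives to 1. Write $|\cdot|$ for total variation distance and $\|\theta-\theta'\|=\int|\theta-\theta'|\,d\mu$. Let $\iota(\tau)$ be the point mass at the color of the root of $\tau$.

Given $\tau$, draw independent colors $\zeta_w$ with laws $\theta(\tau^w)$. We call this {\it sampling from $\theta$}. Let $\hat F\theta(\tau)$ be the law of $f_\emptyset(\zeta_1,\dots,\zeta_r)$, and let $\Psi_t\theta(\tau)$ be the law of the color of the root at time $t$, starting from $\zeta$. Disjoint subtrees evolve independently, so
\begin{equation}\label{flow}
\Psi_{s+t}=\Psi_t\Psi_s,\qquad \partial_t\Psi_t\theta=\alpha\big(\hat F\Psi_t\theta-\Psi_t\theta\big),
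\end{equation}
where $\partial_t$ is the forward difference or the derivative. Coupling the initial colors gives
\begin{equation}\label{lip}
|\Psi_t\theta(\tau)-\Psi_t\theta'(\tau)|\le\sum_w\pi_t(|w|)\,|\theta(\tau^w)-\theta'(\tau^w)|.
\end{equation}
By Lemma \ref{limits}, $\hat F$ and $\Psi_t$ respect equality $\mu$-a.e. Define
$$
D(\theta)=\int\theta(\{01,10\})\,d\mu,\qquad U(m)=D(m\otimes m)=\int2m(1-m)\,d\mu.
$$
If $\sigma(\tau)$ had law $\lambda\otimes\mu^{\otimes r}$, then $D(\hat F\theta)$ would equal $\varphi(D(\theta))$. So Pinsker's inequality gives, for every pair profile,
\begin{equation}\label{pinsker}
|D(\hat F\theta)-\varphi(D(\theta))|\le\sqrt{J(\mu)}.
\end{equation}

With the weak topology of $L^2(\mu)$, the profiles of either kind form a compact metrizable space. A {\it limit point} of the orbit of $\theta$ is a weak limit of $\Psi_{t_i}\theta$ along integers $t_i\to\infty$. We call $\theta$ {\it recurrent} if it is a limit point of its own orbit.

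\begin{lemma}\label{weak}
Each $\Psi_t$ is weakly continuous, and every orbit has a recurrent limit point.
\end{lemma}

\begin{proof}
Let $\phi$ be bounded and let $b$ be a color. Since $\hat F\theta$ is a function of $\sigma(\tau)$, Lemma \ref{limits} shows that $\int\phi\cdot\hat F\theta(b)\,d\mu$ is a finite sum of terms
$$
\int W(f,\tau_1,\dots,\tau_r)\prod_{i=1}^r\theta(\tau_i)(b_i)\;d(\lambda\otimes\mu^{\otimes r}),
$$
where $W$ is integrable and does not depend on $\theta$. If $W$ is a product of bounded functions of its separate arguments, this integral factors and is weakly continuous in $\theta$. Sums of such products are dense in $L^1$, and the approximation is uniform in $\theta$. Hence $\hat F$ is weakly continuous. In discrete time the same follows for $\Psi_t$ from \eqref{flow}. In continuous time, let $\theta_t^{0}=\theta$ and
$$
\theta_t^{j+1}=e^{-\alpha t}\theta+\int_0^t\alpha e^{-\alpha(t-s)}\hat F\theta_s^{j}\,ds.
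$$
These are weakly continuous in $\theta$, by induction and dominated convergence, and $|\theta_t^j-\Psi_t\theta|\le(r\alpha t)^j/j!$.

The limit points of an orbit form a nonempty compact set that $\Psi_1$ maps into itself. Birkhoff's recurrence theorem states that a continuous map of a nonempty compact metric space into itself has a recurrent point; see Chapter 1 of Furstenberg (1981).
\end{proof}

The bound \eqref{pinsker} is of no use when $J(\mu)$ is large. We now replace $J(\mu)$ by a measure of how hard it is to predict $\theta$. Let $\tilde\tau=(f_w,\zeta_w)_w$ be obtained by sampling from $\theta$, and put
$$
e(\theta)=\inf_{\hat\theta}E\big|\theta(\tau)-\hat\theta(\sigma(\tilde\tau))\big|,\qquad h(x)=\log\frac1{1-x}+x\log\frac4x .
$$
The infimum is over measurable probability-valued maps $\hat\theta$. The function $h$ is increasing and continuous on $[0,1)$, with $h(0)=0$. We set $h(x)=\infty$ for $x\ge1$.

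\begin{lemma}\label{key}
Let $\theta$ be a pair profile and let $\nu$ be the law of $\tilde\tau$. Then $J(\nu)\le h(e(\theta))$. Moreover $D_t=D(\Psi_t\theta)$ satisfies, for all $t$,
\begin{equation}\label{ann}
\partial_tD_t=\alpha\big(\varphi(D_t)-D_t+\ep_t\big),\qquad|\ep_t|\le\sqrt{h(e(\theta))}.
\end{equation}
\end{lemma}

\begin{proof}
Take a rational $\beta\in(e(\theta),1)$ and a local, rational-valued $\hat\theta$ whose error is less than $\beta$. Let $\psi=(1-\beta)\hat\theta+\beta/4$. For any probability $\vartheta$ on $A_2$, write $\vartheta=\vartheta\wedge\hat\theta+(\vartheta-\hat\theta)^+$. The log-sum inequality gives
\begin{equation}\label{logsum}
H(\vartheta|\psi)\le\log\frac1{1-\beta}+|\vartheta-\hat\theta|\log\frac4\beta.
\end{equation}

Suppose first that $\theta$ is local. Take networks and colorings with $\mu_z\to\mu$. Let $\zeta\in A_2^n$ have independent coordinates with laws $\theta_v=\theta(\tau_v(z))$. Choose $R$ large enough that $\psi$ depends only on $\sigma_R$, and put $s_v=\sigma_R(\tau_v(\zeta))$. The sum in \eqref{sum} is at least
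$$
E\Big[e^{nJ_R(\mu_\zeta)}\prod_v\frac{\psi(\zeta_v|s_v)}{\theta_v(\zeta_v)}\Big].
$$
So (G3) and Jensen's inequality give
$$
EJ_R(\mu_\zeta)\le\frac1n\sum_vE\log\frac{\theta_v(\zeta_v)}{\psi(\zeta_v|s_v)}+o(1).
$$
Each term is at most $\log(4/\beta)$. If $v$ is $(R+1)$-regular, then $\zeta_v$ is independent of $s_v$, and the term equals $EH(\theta_v|\psi(\cdot|s_v))$. The average of $E|\theta_v-\hat\theta(s_v)|$ converges to the error of $\hat\theta$. Hence \eqref{logsum} gives $\limsup EJ_R(\mu_\zeta)\le h(\beta)$. Since $\mu_\zeta\to\nu$ in probability, lower semicontinuity gives $J_R(\nu)\le h(\beta)$, and so $J(\nu)\le h(\beta)$.

A general $\theta$ is an $L^1(\mu)$ limit of local profiles. By Lemma \ref{limits} the sampled trees can be coupled so that they converge in probability. The same $\hat\theta$ then has error less than $\beta$ for all late terms of the sequence, and lower semicontinuity again gives $J(\nu)\le h(\beta)$. Let $\beta\downarrow e(\theta)$.

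Finally, $D(\Psi_t\theta)$ and $D(\hat F\Psi_t\theta)$ computed under $\mu$ equal $D(\Psi_t\iota)$ and $D(\hat F\Psi_t\iota)$ computed under $\nu$. So \eqref{ann} follows from \eqref{flow} and from \eqref{pinsker} applied to $\nu$.
\end{proof}

The error in \eqref{ann} does not grow with time. For a recurrent profile it vanishes.

\begin{lemma}\label{rec}
If $\theta$ is recurrent, then $\theta(\tau)$ is almost surely a measurable function of $\sigma(\tilde\tau)$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_{t_i}\theta\to\theta$ weakly. Let $Y_t=\Psi_t\iota(\tilde\tau)$, so that $E(Y_t|\tau)=\Psi_t\theta(\tau)$. Changing the colors $\zeta_w$ with $|w|\le R$ changes $Y_t$ by at most $\sum_{k\le R}r^k\pi_t(k)$, which tends to 0 as $t\to\infty$. Given $\tau$, these colors are independent of the others. So if $\phi$ is a bounded function of $\tau$ and $(\zeta_w)_{|w|\le R}$, then
$$
E[\phi Y_{t_i}]=E[\phi\,\Psi_{t_i}\theta(\tau)]+o(1)\to E[\phi\,\theta(\tau)].
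$$
Such $\phi$ are dense, so $Y_{t_i}\to\theta(\tau)$ weakly in $L^2$ of the joint law of $(\tau,\zeta)$. Now $Y_t$ is within $\pi_t(0)$ of a function of $\sigma(\tilde\tau)$, obtained by giving the root a fixed color. The square integrable functions of $\sigma(\tilde\tau)$ form a weakly closed subspace, and the lemma follows.
\end{proof}

We can now describe the equilibrium. Let $m^{(k)}=\hat F^kp$, where $p$ denotes the constant profile. This is a local function of the rules. It is a martingale in $k$, since $m^{(k+1)}$ is obtained by replacing the arguments $p$ of a multi-affine function by the independent variables $m^{(1)}(\tau^w)$, $|w|=k$, which have mean $p$. Let $m^*$ be its limit. Then $\hat Fm^*=m^*$; in the language of Aldous and Bandyopadhyay (2005), $m^*$ is an endogenous solution of this equation. Since the rules are independent, $U(m^{(k+1)})=\varphi(U(m^{(k)}))$, and so $U(m^*)=\rho$.

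The number $\|m^{(k)}-m^*\|$ is the same for all $\mu\in\cL$. It follows that $\|m-m^*\|$ is a continuous function of $\mu\in\cL$ whenever $m$ is a continuous profile, such as $\Psi_t\iota$. The same holds for pair profiles and $\theta^*=m^*\otimes m^*$.

If the initial colors are sampled from $m^*$, then given $\tau$ and the clocks, $g_t$ has mean $m^*(\tau)$. Hence $\Psi_tm^*=m^*$ and $\Psi_t\theta^*=\theta^*$. If they are sampled from another single profile $m$, call this conditional mean $X$. Integrating the identity
$$
(X-m^*)^2=[X(1-m^*)+m^*(1-X)]-X(1-X)-m^*(1-m^*)
$$
and using Jensen's inequality gives
\begin{equation}\label{three}
\|\Psi_tm-m^*\|^2\le D\big(\Psi_t(m\otimes m^*)\big)-\tfrac12D\big(\Psi_t(m\otimes m)\big)-\tfrac12\rho.
\end{equation}

\begin{lemma}\label{class}
(a) For each $\delta>0$ there is a $\beta>0$ such that, for all $\mu\in\cL$ and all $t$,
$$
\|\theta-\theta^*\|\le\beta\ \Rightarrow\ |D(\Psi_t\theta)-\rho|\le\delta,\qquad
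\|m-m^*\|\le\beta\ \Rightarrow\ \|\Psi_tm-m^*\|\le\delta.
$$
(b) A recurrent pair profile has $D(\theta)\in\{0,\rho\}$.

\noindent
(c) A recurrent single profile $m$ equals $m^*$ if $U(m)>0$ or if $\rho=0$.
\end{lemma}

\begin{proof}
The function $\varphi$ is increasing, and $\varphi(x)-x$ is positive on $(0,\rho)$ and negative on $(\rho,1]$. So for small $\delta$, equation \eqref{ann} preserves the condition $|D_t-\rho|\le\delta$, provided that $\sup_t|\ep_t|$ is small enough. If $\ep_t\equiv0$, then $D_t\to\rho$ unless $D_0=0<\rho$.

(a) Since $\theta^*$ depends only on the rules, $e(\theta)\le\|\theta-\theta^*\|$. Also $|D(\theta)-\rho|\le\|\theta-\theta^*\|$. This proves the first implication. For the second, apply the first to $m\otimes m^*$ and $m\otimes m$, and use \eqref{three}.

(b) By Lemma \ref{rec}, $e(\theta)=0$. If $D(\theta)>0$, then $D(\Psi_t\theta)\to\rho$, and recurrence gives $D(\theta)=\rho$.

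(c) The first coordinates of a sample from $m\otimes m$ or $m\otimes m^*$ form a sample from $m$. So both pair profiles have $e=0$, by Lemma \ref{rec}. If $\rho>0$, both have $D>0$: the first by hypothesis, and the second by \eqref{three} at $t=0$. In either case the right side of \eqref{three} tends to 0. Thus $\Psi_tm\to m^*$, and recurrence gives $m=m^*$.
\end{proof}

\section{Proof of Theorem \ref{persist}}

In this section and the next, $qr>1$. For a law on trees with colors in $A_1$, let $a(\mu)$ be the probability that the root is active, so that $a(\mu_\eta)=a(\eta)$. Our first goal is to show that lasting activity forces $\Psi_t\iota\to m^*$ in norm. Lemma \ref{class} gives only a weak limit point, and we need two lemmas to improve on this.

Write $\langle\gamma\rangle$ for the pair profile that has both marginals $m^*$ and correlation coefficient $\gamma=\gamma(\tau)$. By convention $\gamma=0$ where $m^*\in\{0,1\}$. Elsewhere every value in $[0,1]$ is allowed, as are some negative ones. Expand $g_t$ in the orthonormal product basis for independent bits with means $m^*(\tau^w)$, omitting the bits that are constant. Call the coefficients $\hat g_t(I)$, $I\subset\Xi_t$. Since $\hat g_t(\emptyset)=m^*$, the covariance of $\Psi_t\langle\gamma\rangle$ is $E\sum_{I\ne\emptyset}\hat g_t(I)^2\prod_{w\in I}\gamma(\tau^w)$, where $E$ averages over the clocks. Therefore
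\begin{align}
D(\Psi_t\langle\gamma\rangle)&=2\int E\sum_I\hat g_t(I)^2\Big(1-\prod_{w\in I}\gamma(\tau^w)\Big)\,d\mu,\label{fourier}\\
\|\Psi_t\langle\gamma\rangle-\theta^*\|&\le\rho-D\big(\Psi_t\langle|\gamma|\rangle\big).\label{abs}
\end{align}

\begin{lemma}\label{decor}
If $0\le\gamma<1$ almost everywhere, then $\sup_{j\in\mathbb N}D(\Psi_j\langle\gamma\rangle)=\rho$.
\end{lemma}

\begin{proof}
Let $B=\{\gamma>1-\kappa\}$. If $\kappa>0$ is small, then $\mu(B)$ is small, so Lemma \ref{class}(a) gives $D(\Psi_t\langle1_B\rangle)\ge\rho/2$ for all $t$. For every $I$,
$$
1-\prod_{w\in I}\gamma(\tau^w)\ge\kappa\Big(1-\prod_{w\in I}1_B(\tau^w)\Big).
$$
So \eqref{fourier} gives $\kappa\rho/2\le D(\Psi_t\langle\gamma\rangle)\le\rho$ for all $t$. A recurrent limit point of this orbit has $D>0$, and hence $D=\rho$ by Lemma \ref{class}(b).
\end{proof}

The next lemma uses the fact that a clock can stay silent.

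\begin{lemma}\label{support}
Let $\cK\subset\cL_1$ be compact, with $S_t\cK\subset\cK$ for all $t$. Suppose that for every $\mu\in\cK$, the profile $m^*$ is a limit point of the orbit of $\iota$. Let $\mu\in\cK$ and $t_i\to\infty$. If $\min_b\Psi_{t_i}\iota(b)\to0$ in measure on a set $B$, where $b$ runs over the colors, then $m^*\in\{0,1\}$ almost everywhere on $B$. The same conclusion holds for $\cK\subset\cL_2$, if the limit point in the hypothesis is $\theta^*$.
\end{lemma}

\begin{proof}
Write $\vartheta$ for $m^*$ or $\theta^*$, and fix $\beta>0$. The weak and norm closures of a convex set agree. So for each $\mu\in\cK$ some finite convex combination $\bar\theta$ of the $\Psi_j\iota$ has $\|\bar\theta-\vartheta\|<\beta$. This condition is open in $\mu$. By compactness there is a $K$ such that the times $j\le K$ suffice for all $\mu\in\cK$.

Let $\kappa=\pi_K(0)>0$. The root keeps its color while its clock is silent, so $\Psi_K\iota(b)\ge\kappa\Psi_j\iota(b)$ for $j\le K$. Hence $\Psi_K\iota\ge\kappa\bar\theta$, and for $t=K$ and all $\mu\in\cK$,
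\begin{equation}\label{full}
\int\sum_b\big(\vartheta(b)-\kappa^{-1}\Psi_t\iota(b)\big)^+\,d\mu\le\beta.
\end{equation}
For $t>K$, $\Psi_t\iota(\tau)$ is the conditional mean, given $\tau$, of $\Psi_K\iota$ evaluated on the tree at time $t-K$. That tree has law $S_{t-K}\mu\in\cK$, and $\vartheta$ depends only on the rules. By Jensen's inequality, \eqref{full} holds for all $t\ge K$. Thus
$$
\int_B\min_b\vartheta(b)\,d\mu\le\beta+\kappa^{-1}\int_B\min_b\Psi_{t_i}\iota(b)\,d\mu.
$$
Let $i\to\infty$ and then $\beta\to0$.
\end{proof}

\begin{lemma}\label{attract}
If $\mu\in\cL_1$ and $\inf_ta(S_t\mu)>0$, then $\|\Psi_t\iota-m^*\|\to0$.
\end{lemma}

\begin{proof}
Fix $\ep>0$ and let $\cK=\{\mu\in\cL_1:a(S_t\mu)\ge\ep\text{ for all }t\}$. This set is compact and $S_t\cK\subset\cK$. Take $\mu\in\cK$ and write $m_t=\Psi_t\iota$.

Let $c_0=(1-\pi_1(0))\pi_1(0)^r$ be the probability that, in one unit of time, the clock of the root rings and those of its children do not. If the root is active at time $t$, then each color has conditional probability at least $c_0$ at time $t+1$. A variance is at least the mean of a conditional variance, so $U(m_{t+1})\ge2c_0^2\ep$. The functional $U$ is concave and norm continuous, hence weakly upper semicontinuous. So every limit point of the orbit has $U>0$. By Lemmas \ref{weak} and \ref{class}(c), $m^*$ is a limit point. In particular, Lemma \ref{support} applies to $\cK$.

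Choose $t_i\to\infty$ such that $m_{t_i}\to m^*$ weakly and $m_{t_i}\otimes m_{t_i}$ has a weak limit. This limit has marginals $m^*$, so it is some $\langle\gamma\rangle$. Its covariance is the weak limit of $(m_{t_i}-m^*)^2$, so $\gamma\ge0$. On $B=\{\gamma=1\}$ we have $\int_Bm_{t_i}(1-m_{t_i})\,d\mu\to0$. By Lemma \ref{support} and our convention on $\gamma$, $\mu(B)=0$.

Given $\delta>0$, Lemma \ref{decor} now provides a $j$ with $D(\Psi_j\langle\gamma\rangle)\ge\rho-\delta$. By weak continuity,
$$
D\big(\Psi_j(m_{t_i}\otimes m_{t_i})\big)\to D(\Psi_j\langle\gamma\rangle),\qquad D\big(\Psi_j(m_{t_i}\otimes m^*)\big)\to\rho.
$$
So \eqref{three} gives $\limsup_i\|m_{t_i+j}-m^*\|^2\le\delta/2$. Hence $\liminf_t\|m_t-m^*\|=0$, and Lemma \ref{class}(a) completes the proof.
\end{proof}

We also need a converse, with a constant that does not depend on time. It rests on the fact that two nearly fixed configurations cannot be at distance $\rho/2$. For exact fixed points, this gap appears in the second moment calculation of Marcus et al.\ (2026).

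\begin{lemma}\label{gap}
There is an $a_0\in(0,\rho/6]$ with the following property. Let $\mu\in\cL$, and start the process on the tree from a sample of a single profile $m$. If $U(\Psi_tm)\ge\rho/2$, then the root is active at time $t$ with probability at least $3a_0$.
\end{lemma}

\begin{proof}
Call this probability $a$. Let $\xi_w$ consist of the clock at $w$ and a uniform variable used to sample its initial color. Build a second copy of the process by replacing each $\xi_w$, independently with probability $\beta$, by a fresh copy. The two configurations at time $t$ form a recoloring, with law $\nu_\beta\in\cL_2$.

Let $x(\beta)$ be the probability that the copies disagree at the root. The color of the root can be approximated in probability by a function of $\tau$ and finitely many $\xi_w$, so $x(\beta)$ is continuous. Since $x(0)=0$ and $x(1)=U(\Psi_tm)$, there is a $\beta$ with $x(\beta)=\rho/2$.

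Under this $\nu_\beta$ we have $D(\iota)=\rho/2$ and $\|\hat F\iota-\iota\|\le2a$. Sampling from $\iota$ leaves the tree unchanged, and $\hat F\iota$ is a function of $\sigma(\tau)$. So $e(\iota)\le2a$, and $J(\nu_\beta)\le h(2a)$ by Lemma \ref{key}. Now \eqref{pinsker} gives
$$
0<\varphi(\rho/2)-\rho/2\le2a+\sqrt{h(2a)},
$$
which bounds $a$ from below.
\end{proof}

Together, the last two lemmas show that activity renews itself.

\begin{lemma}\label{renew}
For $\ep>0$ and $\delta\in(0,\rho/4]$ there is an integer $L\ge 1$ such that, if $\mu\in\cL_1$ and $a(S_t\mu)\ge\ep$ for all $t\le L$, then
$$
\|\Psi_t\iota-m^*\|\le\delta\quad\text{and}\quad a(S_t\mu)\ge3a_0\qquad\text{for all }t\ge L.
$$
\end{lemma}

\begin{proof}
Take $\beta$ from Lemma \ref{class}(a). By Lemma \ref{attract}, each $\mu\in\cL_1$ has a time $t$ at which $a(S_t\mu)<\ep$ or $\|\Psi_t\iota-m^*\|<\beta$. Both conditions are open in $\mu$, so this time can be bounded by some $L$. The first conclusion follows from Lemma \ref{class}(a). It implies that $U(\Psi_t\iota)\ge\rho-2\delta\ge\rho/2$, so the second follows from Lemma \ref{gap}.
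\end{proof}

\begin{proof}[Proof of Theorem \ref{persist}]
Let $\mu_0\in\cL_1$ be the law with independent rules and independent uniform colors. We first check that
\begin{equation}\label{start}
\inf_ta(S_t\mu_0)>0.
\end{equation}
Let $m\equiv1/2$. Then $e(m\otimes m)=0$, so Jensen's inequality and \eqref{ann} give $U(\Psi_tm)\ge D(\Psi_t(m\otimes m))\to\rho$. Lemma \ref{gap} therefore handles large $t$. For bounded $t$ we use $a(S_t\mu_0)\ge\pi_t(0)^{r+1}/2$.

We may assume that $\delta\le\rho/4$, and that $\ep$ is smaller than both $a_0$ and the infimum in \eqref{start}. Take $L$ from Lemma \ref{renew}. Choose $k$ with $\|m^{(k)}-m^*\|\le\delta$, and let $M_v$ be the value of $m^{(k)}$ on the tree of rules at $v$. Call a configuration $z$ {\it good} if $a(S_t\mu_z)\ge\ep$ for all $t\le L$.

Any limit of good configurations satisfies the hypothesis of Lemma \ref{renew}. By compactness and continuity, for large $n$ every good $z$ has
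\begin{equation}\label{goodz}
a(S_t\mu_z)\ge2a_0,\qquad\frac1n\sum_v\big|\Psi_t\iota(\tau_v(z))-M_v\big|\le3\delta\qquad\text{for }t\in[L,2L].
\end{equation}
Let $\phi$ be the indicator that the root is active. The functions $S_t\phi$, $t\le L$, form a compact set in the supremum norm. Apply Lemma \ref{conc} to a fine finite net of this set, and to the color of the root. We obtain a $c'>0$ such that, for any good $\eta_0=z$ and any $\omega\in[-1,1]^n$, each of the following fails with probability at most $e^{-c'n}$:
\begin{itemize}
\item[(i)] $a(S_t\mu_{\eta_L})\ge a(S_{t+L}\mu_z)-a_0\ge a_0$ for all $t\le L$, so that $\eta_L$ is good;
\item[(ii)] $a(\eta_t)\ge a_0$ for all $t\in[L,2L]$;
\item[(iii)] $|n^{-1}\sum_v\omega_v(\eta_t(v)-M_v)|\le4\delta$ for all $t\in[L,2L]$.
\end{itemize}
Let $c=c'/4$. Use these bounds and the Markov property at each time $jL\le e^{cn}$. In (iii) take $\omega=1-2M$, and also $\omega=1-2\eta_s$ for each state $\eta_s$ visited by time $jL$. The expected number of these states is at most $1+ne^{cn}$. So from a good initial state, the probability of any failure is $O(ne^{2cn-c'n})=o(e^{-cn})$.

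Suppose that there is no failure. The first line of \eqref{event} follows from (ii). For the second, extend $d$ to $[0,1]^n$ by the symmetric formula
$$
d(x,y)=\frac1n\sum_v\big[x_v+(1-2x_v)y_v\big].
$$
Let $s\ge L$ and $s+2L\le t\le e^{cn}$. Then $t\in[(j+1)L,(j+2)L]$ for some $j$ with $jL\ge s$. By (iii),
$$
|d(\eta_s,\eta_t)-d(\eta_s,M)|\le4\delta,\qquad|d(\eta_s,M)-d(M,M)|\le4\delta.
$$
By (G1), $d(M,M)\to U(m^{(k)})$, which is within $2\delta$ of $\rho$. Hence \eqref{event} holds with $11\delta$ and $2L$ in place of $\delta$ and $L$.

By \eqref{mcd}, (G1) and the choice of $\ep$, a uniform $\eta_0$ is good except with exponentially small probability. If $\eta_0$ is not good, then by Lemma \ref{conc} we have $a(\eta_t)<2\ep$ for some $t\le L$, except with exponentially small probability. Renaming the constants gives (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{damage}}

Two copies with the same clocks form one process with colors in $A_2$. To repeat the argument of Section 3 we need convergence to $\theta^*$. The additional difficulty is that the two copies may be negatively correlated at some nodes.

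\begin{lemma}\label{pairclass}
If $\theta=\langle\gamma\rangle$ is recurrent and $D(\theta)>0$, then $\theta=\theta^*$.
\end{lemma}

\begin{proof}
By Lemmas \ref{rec} and \ref{key}, $\theta(\tau)$ is a function of the sampled tree $\tilde\tau$, and the law $\nu$ of $\tilde\tau$ has $J(\nu)=0$. By Lemma \ref{limits}, each $\theta(\tau^w)$ is almost surely the same function of $\tilde\tau^w$. This has two consequences. First, $f_\emptyset,\theta(\tau^1),\dots,\theta(\tau^r)$ are independent, and each $\theta(\tau^i)$ is distributed as $\theta(\tau)$. Second, we may regard $\langle|\gamma|\rangle$ as a profile under $\nu$. By \eqref{pinsker}, its orbit satisfies \eqref{ann} with $\ep_t\equiv0$.

If $D(\langle|\gamma|\rangle)>0$, then \eqref{abs} gives $\Psi_t\theta\to\theta^*$, and recurrence gives $\theta=\theta^*$. The same reasoning applies to the recurrent profile $\Psi_1\theta$. So we may suppose that both $\theta$ and $\Psi_1\theta$ have correlation $\pm1$ almost everywhere on $\{0<m^*<1\}$. Then both give the set $\{01,10\}$ probability 0 or 1 almost everywhere.

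In that case $\theta$ is uniform on $\{01,10\}$ on a set of measure $D(\theta)>0$. With positive probability this holds at all $r$ children of the root, and $f_\emptyset$ is the AND function. On this event $\hat F\theta(\{01,10\})=2^{1-r}\in(0,1)$. But $\Psi_1\theta\ge c_0\hat F\theta$, with $c_0$ as in the proof of Lemma \ref{attract}. So $0<\Psi_1\theta(\{01,10\})<1$ on this event, a contradiction.
\end{proof}

For a law on trees with colors in $A_2$, let $\hat a(\mu)$ be the smallest of three probabilities: that the root is active in the first copy, that it is active in the second, and that the copies disagree at the root.

\begin{lemma}\label{pairattract}
If $\mu\in\cL_2$ and $\inf_t\hat a(S_t\mu)>0$, then $\liminf_t\|\Psi_t\iota-\theta^*\|=0$.
\end{lemma}

\begin{proof}
Let $\cK=\{\mu\in\cL_2:\hat a(S_t\mu)\ge\ep\text{ for all }t\}$, where $\ep>0$, and take $\mu\in\cK$. By Lemma \ref{attract}, both marginals of $\Psi_t\iota$ converge in norm to $m^*$. So a recurrent limit point has marginals $m^*$ and $D\ge\ep$, and it equals $\theta^*$ by Lemma \ref{pairclass}. Thus Lemma \ref{support} applies to $\cK$.

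Adjusting the two marginals gives functions $\gamma_t$ with $\|\Psi_t\iota-\langle\gamma_t\rangle\|\to0$. Choose $t_i\to\infty$ such that $|\gamma_{t_i}|$ converges weakly, say to $\gamma$. On $B=\{\gamma=1\}$ we have $|\gamma_{t_i}|\to1$ in measure. Since $\min_b\langle\gamma_t\rangle(b)\le1-|\gamma_t|$, Lemma \ref{support} shows that $\mu(B)=0$.

For fixed $j$, \eqref{lip} and Lemma \ref{limits} give $\|\Psi_{t_i+j}\iota-\Psi_j\langle\gamma_{t_i}\rangle\|\to0$. By \eqref{abs} and weak continuity,
$$
\limsup_i\|\Psi_{t_i+j}\iota-\theta^*\|\le\rho-D(\Psi_j\langle\gamma\rangle).
$$
By Lemma \ref{decor}, the right side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{damage}]
Let $\mu_0\in\cL_2$ be the law with independent rules and i.i.d.\ colors distributed as $(\eta_0(v),\eta_0'(v))$. Since $J(\mu_0)=0$, $D(\Psi_t\iota)$ moves monotonically from $d_0$ to $\rho$. Together with \eqref{start}, this gives $\inf_t\hat a(S_t\mu_0)>0$. Choose $\ep>0$ smaller than this infimum and than $a_0$, and assume that $\delta\le\rho/4$.

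Repeat the proof of Lemma \ref{renew}, using Lemma \ref{pairattract} and both implications in Lemma \ref{class}(a). Since $3a_0\le\rho-\delta$, we obtain an $L$ such that, if $\mu\in\cL_2$ and $\hat a(S_t\mu)\ge\ep$ for $t\le L$, then
$$
|D(\Psi_t\iota)-\rho|\le\delta\quad\text{and}\quad\hat a(S_t\mu)\ge3a_0\qquad\text{for all }t\ge L.
$$

Call $z\in A_2^n$ good if $\hat a(S_t\mu_z)\ge\ep$ for $t\le L$. As in \eqref{goodz}, for large $n$ every good $z$ satisfies the last display on $[L,2L]$, with $2\delta$ and $2a_0$ in place of $\delta$ and $3a_0$. Apply Lemma \ref{conc} as before, now for each of the three indicators that define $\hat a$. Starting from a good pair, except with probability $e^{-c'n}$, the pair at time $L$ is good and $|d(\eta_t,\eta'_t)-\rho|\le3\delta$ for all $t\in[L,2L]$. The initial pair is good except with exponentially small probability. The Markov property and a union bound over the times $jL\le e^{cn}$, with $c$ small, complete the proof.
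\end{proof}

\section{Proof of Theorem \ref{ordered}}

Now $U(m^*)=\rho=0$, so $m^*$ takes only the values 0 and 1. Consequently $\|m-m^*\|$ is an affine, weakly continuous function of the single profile $m$. For every $\mu\in\cL_1$, Lemmas \ref{weak} and \ref{class}(c) show that $m^*$ is a limit point of the orbit of $\iota$. Hence $\liminf_t\|\Psi_t\iota-m^*\|=0$. By compactness and Lemma \ref{class}(a), there is an $L$ with $\|\Psi_L\iota-m^*\|\le\delta$ for all $\mu\in\cL_1$.

Choose $k$ with $\|m^{(k)}-m^*\|\le\delta$, and let $\bar m$ be $m^{(k)}$ rounded to the nearest integer. Then $\|\bar m-m^*\|\le2\delta$. Let $\eta^*(v)$ be the value of $\bar m$ on the tree of rules at $v$. For large $n$ and every $z$,
$$
\frac1n\sum_v|\Psi_L\iota(\tau_v(z))-\eta^*(v)|\le4\delta.
$$
Lemma \ref{conc} with $\omega=1-2\eta^*$ shows that, from any initial state, $d(\eta_L,\eta^*)\le5\delta$ with probability at least $1-e^{-cn}$. By the Markov property at time $t-L$, the same holds at every time $t\ge L$.

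Since $\hat Fm^*=m^*$, (G1) gives $a(\eta^*)\le2(r+1)\delta+o(1)$. By (G2) and the Cauchy--Schwarz inequality, $d(F(\eta),F(\eta^*))\le(C_1d(\eta,\eta^*))^{1/2}$ for every $\eta$. So when $d(\eta_t,\eta^*)\le5\delta$,
$$
a(\eta_t)\le2(r+1)\delta+5\delta+(5C_1\delta)^{1/2}+o(1).
$$
Since $\delta$ was arbitrary, this proves the theorem. \qed

\section*{References}

\mn
Aldous, D.J. and Bandyopadhyay, A. (2005) A survey of max-type recursive distributional equations. {\it Ann. Appl. Probab.} 15, 1047--1110

\mn
Backhausz, \'A. and Szegedy, B. (2018) On large-girth regular graphs and random processes on trees. {\it Random Structures Algorithms} 53, 389--416

\mn
Backhausz, \'A. and Szegedy, B. (2019) On the almost eigenvectors of random regular graphs. {\it Ann. Probab.} 47, 1677--1725

\mn
Bordenave, C. and Caputo, P. (2015) Large deviations of empirical neighborhood distribution in sparse random graphs. {\it Probab. Theory Related Fields} 163, 149--222

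\mn
Bowen, L. (2010) The ergodic theory of free group actions: entropy and the $f$-invariant. {\it Groups Geom. Dyn.} 4, 419--432

\mn
Chatterjee, S. (2013) The order-chaos phase transition for a general class of complex Boolean networks. arXiv:1310.4474

\mn
Chatterjee, S. and Durrett, R. (2009) Persistence of activity in threshold contact processes, an ``annealed approximation'' of random Boolean networks. arXiv:0911.5339

\mn
Derrida, B. and Pomeau, Y. (1986) Random networks of automata: a simple annealed approximation. {\it Europhys. Lett.} 1, 45--49

\mn
Derrida, B. and Weisbuch, G. (1986) Evolution of overlaps between configurations in random Boolean networks. {\it J. Physique} 47, 1297--1303

\mn
Furstenberg, H. (1981) {\it Recurrence in Ergodic Theory and Combinatorial Number Theory.} Princeton University Press

\mn
Gamarnik, D. and Sudan, M. (2017) Limits of local algorithms over sparse random graphs. {\it Ann. Probab.} 45, 2353--2376

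\mn
Gershenson, C. (2003) Phase transitions in random Boolean networks with different updating schemes. arXiv:nlin/0311008

\mn
Greil, F. and Drossel, B. (2005) The dynamics of critical Kauffman networks under asynchronous stochastic update. {\it Phys. Rev. Lett.} 95, 048701

\mn
Harvey, I. and Bossomaier, T. (1997) Time out of joint: attractors in asynchronous random Boolean networks. {\it Proceedings of the Fourth European Conference on Artificial Life}, 67--75. MIT Press

\mn
Kauffman, S.A. (1969) Metabolic stability and epigenesis in randomly constructed genetic nets. {\it J. Theor. Biol.} 22, 437--467

\mn
\L uczak, T. and Cohen, J.E. (1991) Stability of vertices in random Boolean cellular automata. {\it Random Structures Algorithms} 2, 327--334

\mn
Lynch, J.F. (2002) Critical points for random Boolean networks. {\it Physica D} 172, 49--64

\mn
Marcus, S., Turner, A.M., Bunin, G., and Derrida, B. (2026) Fixed points of Boolean networks with sparse connections. arXiv:2603.01008

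\mn
McDiarmid, C. (1989) On the method of bounded differences. {\it Surveys in Combinatorics}, 148--188. Cambridge University Press

\mn
Mountford, T. and Valesin, D. (2010) Supercriticality of annealed approximations of Boolean networks. arXiv:1007.0862

\end{document}
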